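# A short proof of Birkhoff genericity on affine subspaces, without the Liouville exception

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shah and Yang proved that almost every point of an affine subspace of $\mathbb R^n$ with Diophantine exponent less than $n$ is Birkhoff generic, unless the subspace is extremely well approximable by certain subspaces defined over a number field. We give a short proof that uses no Margulis functions and no quantitative nondivergence theorem. Its only deep input is Ratner's measure classification. The proof also sharpens the theorem: an exceptional subspace must be *contained* in one of the subspaces defined over a number field.

## 1. Introduction

Let $N=n+1$ and $G=\mathrm{SL}_N(\mathbb R)$. Let $X$ be the space of unimodular lattices in $\mathbb R^N$, with invariant probability measure $\mu_X$. Put
$$a_t=\begin{pmatrix}e^{nt/N}&0\\0&e^{-t/N}I_n\end{pmatrix},\qquad u(x)=\begin{pmatrix}1&x\\0&I_n\end{pmatrix}\quad(x\in\mathbb R^n).$$
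Call $x$ *generic* if
$$\frac1T\int_0^Tf(a_tu(x)\mathbb Z^N)\,dt\longrightarrow\int f\,d\mu_X\qquad\text{for all }f\in C_c(X).$$
For $1\le d<n$ and $A\in\mathrm{Mat}_{d+1,n-d}(\mathbb R)$, consider the affine subspace
$$\mathcal A=\{(s,(1,s)A):s\in\mathbb R^d\}\subset\mathbb R^n.$$
Let $\omega(A)$ be the supremum of those $\omega$ for which $\|A\mathbf q+\mathbf p\|\le\|\mathbf q\|^{-\omega}$ has infinitely many integer solutions.

**Theorem 1.** *Suppose $\omega(A)<n$. Then one of the following holds.*

1. *Almost every point of $\mathcal A$ is generic.*
2. *There are a number field $\mathbb F\subset\mathbb R$ of degree $m\ge2$ and an integer $r\ge d+1$ with $mr=n+1$, such that $\mathcal A$ lies in an $(r-1)$-dimensional affine subspace defined over $\mathbb F$.*

*In particular, (1) holds if $n+1$ is prime.*

### Previous results

Almost everywhere genericity was proved by Shi [11] along certain subgroups of a horospherical group, and by Solan and Wieser [12] along nondegenerate analytic curves. For affine subspaces, the best previous result and the only previous proof I know are due to Shah and Yang [10, Theorem 1.2].

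Their theorem is Theorem 1 with a weaker conclusion in (2), namely that $\mathcal A$ is *$(\mathbb F,r-1)$-Liouville*. This means that, for every $\kappa\ge1$, the projective closure of $\mathcal A$ lies within distance $\mathrm{height}(L)^{-\kappa}$ of some $(r-1)$-dimensional subspace $L$ defined over $\mathbb F$. Containment is the case of distance zero, so Theorem 1 implies their theorem.

### What is new

*The statement.* In case (2) no point of $\mathcal A$ is generic [10, Remark 1.3]. So Theorem 1 gives an exact criterion when $\omega(A)<n$. As in [10], the case $\omega(A)=n$ is not treated.

*The proof.* The argument in [10] builds Margulis functions for the cusp and for the singular sets, and studies their growth along an auxiliary flow. It also uses large deviation estimates, the structure theory of Einsiedler and Shi [6], a classification of intermediate subgroups, and reduction theory for those subgroups.

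None of this is used here. A variance estimate replaces the $k$-th point of an orbit by its average over a small cube of parameters (§3). A lattice point count keeps these averages out of the cusp (§4). A covering argument for quadratic polynomials keeps them away from the singular sets (§5). The required rigidity follows from Ratner's theorem by linear algebra (§6).

### Tools and credit

Besides textbook facts (Mahler's criterion, Minkowski's second theorem, Poincaré recurrence, Schur's lemma and the Jacobson density theorem), we use three results.

* **Ratner's theorem** [9]. Let $U\subset G$ be a connected unipotent subgroup. Every ergodic $U$-invariant probability measure on $X$ is the $H$-invariant measure on one orbit of a closed subgroup $H\supset U$.
* **Borel density** [7, §4.7]. The Zariski closure of a lattice in a closed subgroup $H\subset G$ contains every unipotent one-parameter subgroup of $H$.
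* **The Remez inequality** [3]. If $P\ne0$ is a polynomial of degree at most $j$ and $B\subset\mathbb R^d$ is a cube, then $|\{s\in B:|P(s)|\le\varepsilon\sup_B|P|\}|\le 4d\,\varepsilon^{1/j}|B|$. We need only $j=1,2$.

Several ideas are borrowed. The variance estimate is in the spirit of Chaika and Eskin [4] and Shi [11]. The use of a time window of length $\sqrt k$, with longer events discarded by Borel–Cantelli, comes from [12]. Separating large and small derivatives in §4 is standard; see [2]. Lemma 6 is a form of Dani–Margulis linearization [5], with overlaps handled by subtracting two solutions, as in [1]. Proposition 8 is close to results in [6], and its use of recurrence follows [6, 8].

## 2. Setup

Put $b=2^N$ and $a=a_{\log b}=\mathrm{diag}(2^n,2^{-1},\dots,2^{-1})$. Identify $\mathbb R^d$ with $\mathbb R^d\times\{0\}\subset\mathbb R^n$, and let $U=u(\mathbb R^d)$. Then $au(s)a^{-1}=u(bs)$.

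Coordinates in $\mathbb R^N$ are numbered $0,\dots,n$. We write a column vector as $v=(v_0,v',v'')\in\mathbb R\times\mathbb R^d\times\mathbb R^{n-d}$. A bar over a column vector or a matrix denotes its rows $0,\dots,d$, so $\bar v=(v_0,v')$. We use sup norms and the associated operator norms, and we identify scalars with scalar matrices.

For $\Delta\in X$, let $\operatorname{End}\Delta$ be the ring of real matrices $w$ with $w\Delta\subset\Delta$. For an irrational real algebraic integer $\lambda$ with minimal polynomial $p_\lambda$, define the *singular set*
$$\mathcal S_\lambda=\{\Delta:\ \exists w\in\operatorname{End}\Delta,\ \ p_\lambda(w)=0,\ \ \overline{w-\lambda}=0\}.$$

**Theorem 2.** *Let $\Lambda\in X$ lie in no $\mathcal S_\lambda$. Suppose that, for some $c>0$ and $\omega<n$,*
$$\|\bar v\|\ge c\|v\|^{-\omega}\qquad\text{for all }v\in\Lambda\setminus\{0\}.\tag{D}$$
*Then for almost every $s\in\mathbb R^d$ the sequence $\Lambda_k(s)=a^ku(s)\Lambda$, $k\ge1$, is equidistributed for $\mu_X$.*

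*Proof of Theorem 1 from Theorem 2.* Let $u_A=\begin{pmatrix}I_{d+1}&A\\0&I_{n-d}\end{pmatrix}$ and $\Lambda=u_A\mathbb Z^N$. The vectors of $\Lambda$ are $(\mathbf p+A\mathbf q,\mathbf q)$, so (D) holds for any $\omega\in(\omega(A),n)$.

Suppose $\Lambda\in\mathcal S_\lambda$, with witness $w$, and put $m=\deg p_\lambda\geq 2$. The integer matrix $h=u_A^{-1}wu_A$ satisfies
$$p_\lambda(h)=0,\qquad (I_{d+1}\ \ A)\,h=\lambda\,(I_{d+1}\ \ A).$$
So $h$ is diagonalizable over $\mathbb C$, with characteristic polynomial $p_\lambda^r$ where $mr=N$. Its left $\lambda$-eigenspace has dimension $r$ and is defined over $\mathbb Q(\lambda)$. It contains $(1,x)$ for all $x\in\mathcal A$. Hence (2) holds.

Otherwise Theorem 2 applies. Let $A_2$ consist of the last $d$ rows of $A$. Then
$$u(s,(1,s)A)=z\,u(s)u_A,\qquad z=\begin{pmatrix}1&0&0\\0&I_d&-A_2\\0&0&I_{n-d}\end{pmatrix},$$
and $z$ commutes with every $a_t$. Applying Theorem 2 to the test functions $\Delta\mapsto\int_0^{\log b}f(za_t\Delta)\,dt$ gives (1). ∎

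The rest of the paper proves Theorem 2. Its hypotheses are preserved by $U$, so it suffices to treat $s\in I=[0,1)^d$. After increasing $\omega$ and decreasing $c$, we may assume $n-d\le\omega<n$. Implied constants may depend on $n,\Lambda,c,\omega,\lambda$. Any other dependence is indicated.

For $R\ge1$ and $\varepsilon>0$, define the open sets
$$\mathcal T(R,\varepsilon)=\{\Delta:\ \exists v\in\Delta\setminus\{0\},\ \ \|v\|<R,\ \ \|v'\|<\varepsilon\},$$
$$\mathcal S_\lambda(R,\varepsilon)=\{\Delta:\ \exists w\in\operatorname{End}\Delta,\ \ p_\lambda(w)=0,\ \ \|w\|<R,\ \ \|\overline{w-\lambda}\|<\varepsilon\}.$$
For $M\ge1$, a lattice outside $\mathcal T(1,1/M)$ has no nonzero vector shorter than $1/M$. By Mahler's criterion such lattices form a compact set. By Minkowski's second theorem,
$$\Delta\notin\mathcal T(1,1/M)\ \Longrightarrow\ \Delta\text{ has a basis of vectors of norm }\ll M^n.\tag{2.1}$$

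## 3. Local averages

For $k\ge1$ put $k^*=k-\lceil\sqrt k\rceil$. Let $B_k(s)$ be the half-open dyadic cube of side $b^{-k^*}$ containing $s$. Define two probability measures on $X$:

* $\mu_k$ is the law of $\Lambda_k(\sigma)$ for $\sigma$ uniform in $I$;
* $\mu_{k,s}$ is the law of $\Lambda_k(\sigma)$ for $\sigma$ uniform in $B_k(s)$.

We have
$$\Lambda_k(\sigma)=a^lu(y)\Lambda_{k^*}(s),\qquad l=\lceil\sqrt k\rceil,\quad y=b^{k^*}(\sigma-s).\tag{3.1}$$
As $\sigma$ ranges over $B_k(s)$, the point $y$ ranges over a unit cube inside $[-1,1]^d$.

Since $\mu_k=\int_I\delta_{\Lambda_k(s)}\,ds=\int_I\mu_{k,s}\,ds$, monotone convergence gives the following form of the Borel–Cantelli lemma.

**(BC)** *If $\sum_k\mu_k(Z_k)<\infty$, then for almost every $s$ we have $\Lambda_k(s)\notin Z_k$ for all large $k$, and $\mu_{k,s}(Z_k)\to0$.*

**Lemma 3.** *For almost every $s$, $\ \frac1K\sum_{k\le K}(\delta_{\Lambda_k(s)}-\mu_{k,s})\to0$ in the weak-∗ topology.*

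*Proof.* By separability it suffices to treat one $f\in C_c^\infty(X)$. The functions $Y_k(s)=f(\Lambda_k(s))-\mu_{k,s}(f)$ are uniformly bounded. On each dyadic cube of side $b^{-k^*}$, the function $Y_k$ has mean zero, while $Y_j$ varies by $O_f(b^{j-k^*})$ if $j\le k^*$. Bounding the terms with $k^*<j\le k$ trivially, we get $\sum_{j\le k}|\int_IY_jY_k|\ll_f\sqrt k$. Hence
$$\int_I\Big|\frac1K\sum_{k\le K}Y_k\Big|^2\ll_fK^{-1/2}.$$
This is summable along $K=i^3$, so the averages tend to $0$ almost everywhere along that sequence. Since the $Y_k$ are bounded and $(i+1)^3/i^3\to1$, they tend to $0$ along all $K$. ∎

## 4. Avoiding the cusp

Let $\Delta\in X$, $Q=2^l$, $1\le R\le Q$ and $0<\varepsilon\le1$. For nonzero $v\in\Delta$, let $E_v$ be the set of $y\in[-1,1]^d$ for which the vector
$$a^lu(y)v=\big(Q^n(v_0+y\cdot v'),\ v'/Q,\ v''/Q\big)$$
witnesses $a^lu(y)\Delta\in\mathcal T(R,\varepsilon)$. If $E_v\neq\emptyset$, then
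$$|v_0|\le d\|v'\|+1,\qquad\|v'\|<\varepsilon Q,\qquad\|v''\|<RQ,\qquad|E_v|\ll\frac{R}{Q^n\|\bar v\|}.\tag{4.1}$$
The last bound is the Remez inequality in degree one. In this section we count only vectors with $E_v\ne\emptyset$.

**Lemma 4.** *If $\Delta$ has a basis of vectors of norm at most $D$, where $D\ge1$, then $\sum_{\|v'\|\ge D}|E_v|\ll R^N\varepsilon$.*

*Proof.* A coordinate box with all sides at least $D$ contains $O(\text{volume})$ points of $\Delta$. So for $D\le\rho<\varepsilon Q$, there are $\ll\rho^{d+1}(RQ)^{n-d}$ vectors with $\rho\le\|v'\|<2\rho$. By (4.1) they contribute $\ll R^{n-d+1}(\rho/Q)^d$. Sum over $\rho=D,2D,4D,\dots$ below $\varepsilon Q$. ∎

**Proposition 5.** *Put $\eta=\min(1,(n-\omega)/2)$.*

*(a) For all $k,R\ge1$ and $\varepsilon>0$, we have $\mu_k(\mathcal T(R,\varepsilon))\ll R^N(\varepsilon+2^{-\eta k})$.*

*(b) For almost every $s$, all $R\ge1$ and all $\varepsilon>0$, we have $\limsup_k\mu_{k,s}(\mathcal T(R,\varepsilon))\ll R^N\varepsilon$.*

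*Proof.* Both bounds are trivial if $\varepsilon>1$, so let $\varepsilon\le1$.

(a) We may assume $R\le Q=2^k$, since otherwise the bound is again trivial. Apply Lemma 4 with $\Delta=\Lambda$, $l=k$ and a fixed $D$. It remains to treat the vectors with $\|v'\|<D$. Put $T=RQ$. By (4.1) and (D), these vectors satisfy
$$\|v''\|<T,\qquad T^{-\omega}\ll\|\bar v\|\ll1.$$
So they fall into $O(k)$ dyadic classes $\rho\le\|\bar v\|<2\rho$.

By (D) applied to differences, the vectors in one class are $\gg\rho^{-1/\omega}$ apart. They lie in a box with $d+1$ sides $O(1)$ and $n-d$ sides $O(T)$. As $1\ll\rho^{-1/\omega}\ll T$ and $n-d\le\omega$, their number is
$$\ll(T\rho^{1/\omega})^{n-d}\ll T^\omega\rho.$$
By (4.1), all the classes together contribute $\ll kRQ^{-n}T^\omega\ll R^N2^{-\eta k}$.

(b) Put $Z_k=\mathcal T(k,k^{2n+1}2^{-\sqrt k})$. By (a) and (BC), almost every $s$ satisfies $\mu_{k,s}(Z_k)\to0$ and $\Lambda_k(s)\notin\mathcal T(1,k^{-2})$ for all large $k$. Fix such an $s$.

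By (2.1), for large $k$ we may apply Lemma 4 with $\Delta=\Lambda_{k^*}(s)$, $l=\lceil\sqrt k\rceil$ and $D=k^{2n+1}$. If $k\ge R$, $\|v'\|<D$ and $y\in E_v$, then $a^lu(y)\Delta\in Z_k$. So (3.1) gives
$$\mu_{k,s}(\mathcal T(R,\varepsilon))\le O(R^N\varepsilon)+\mu_{k,s}(Z_k).\qquad∎$$

## 5. Avoiding the singular sets

For a matrix $w=\begin{pmatrix}\alpha&\beta\\\gamma&\theta\end{pmatrix}$ with diagonal blocks of sizes $1$ and $n$, put
$$w_l(y):=a^lu(y)\,w\,u(-y)a^{-l}=\begin{pmatrix}\alpha+y\gamma&b^lP_w(y)\\b^{-l}\gamma&\theta-\gamma y\end{pmatrix},\tag{5.1}$$
where $P_w(y)=\beta+y(\theta-\alpha)-(y\gamma)y$.

Regard these blocks as polynomials in $y\in\mathbb R^d$. Up to sign, every nonzero entry of $\overline{w-\alpha}$ is a coefficient of $P_w$, and every entry of $\alpha,\gamma,\theta$ is a coefficient of a diagonal block. Therefore, for $l\ge0$ and any unit cube $B\subset[-1,1]^d$,
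$$\sup_{y\in B}\|w_l(y)\|\le R\ \Longrightarrow\ \|w\|\ll R\ \text{ and }\ \|\overline{w-\alpha}\|\ll Rb^{-l}.\tag{5.2}$$

Fix $\lambda$. Write $p=p_\lambda$ and $\mathcal W=\{w\in\operatorname{End}\Lambda:p(w)=0\}$. Given $k,R,\varepsilon$, define
$$\phi_w(s)=\max\Big(\frac{\|w_k(s)\|}R,\ \frac{\|\overline{w_k(s)-\lambda}\|}\varepsilon\Big).$$
Then $\Lambda_k(s)\in\mathcal S_\lambda(R,\varepsilon)$ if and only if $\phi_w(s)<1$ for some $w\in\mathcal W$. For $M\ge1$, put
$$\mathcal E=\mathcal T(1,1/M)\cup\mathcal T(CRM^N,C\varepsilon M^N),$$
where $C$ is a sufficiently large constant depending only on $n$.

**Lemma 6.** *Let $B\subset I$ be a dyadic cube and let $\mathcal V\subset\mathcal W$. Suppose $\sup_B\phi_w\ge M$ for all $w\in\mathcal V$. Then*
$$\big|\{s\in B:\ \Lambda_k(s)\notin\mathcal E\text{ and }\phi_w(s)<1\text{ for some }w\in\mathcal V\}\big|\ll M^{-1/2}|B|.$$

*Proof.* If $\Lambda_k(s)\notin\mathcal E$, then at most one $w\in\mathcal W$ has $\phi_w(s)<M$. Indeed, given two such matrices $w\neq\tilde w$, the endomorphism $w_k(s)-\tilde w_k(s)$ maps some vector of the basis in (2.1) to a nonzero $v\in\Lambda_k(s)$. Then $\|v\|\ll RM^N$ and $\|\bar v\|\ll\varepsilon M^N$, so $\Lambda_k(s)\in\mathcal E$.

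Consider the dyadic cubes $J\subset B$ such that $\sup_J\phi_w<M$ for some $w=w^J\in\mathcal V$, and keep the maximal ones. They are disjoint, and by continuity they cover the set in the statement. By uniqueness, a point $s$ of that set lying in $J$ has $\phi_{w^J}(s)<1$.

No $J$ equals $B$, so maximality gives $\sup\phi_{w^J}\ge M$ on the parent of $J$. The entries of (5.1) have degree at most two. The Remez inequality on the parent therefore gives
$$|\{s\in J:\phi_{w^J}(s)<1\}|\ll M^{-1/2}|J|.$$
Sum over $J$. ∎

**Proposition 7.** *For almost every $s$ and all $R\ge1$:*

*(a) $\Lambda_k(s)\notin\mathcal S_\lambda(R,2^{-\sqrt k})$ for all large $k$;*

*(b) $\lim_{\varepsilon\to0}\limsup_k\mu_{k,s}(\mathcal S_\lambda(R,\varepsilon))=0$.*

*Proof.* (a) It suffices to treat one integer $R$, and in this part constants may depend on $R$. Take $\varepsilon=2^{-\sqrt k}$ and $M=k^4$. Let
$$\mathcal L=\{w\in\mathcal W:\ \|\overline{w-\lambda}\|\le\|w\|^{-n}\}.$$
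These matrices play the role of the Liouville approximations in [10].

*Matrices outside $\mathcal L$.* Suppose $w\in\mathcal W$ and $\sup_I\phi_w<M$. Evaluating at $s=0$ gives $|\alpha-\lambda|<M\varepsilon$. Together with (5.2), this gives
$$\|w\|\ll k^4,\qquad\|\overline{w-\lambda}\|\ll k^42^{-\sqrt k}.$$
For large $k$ these bounds force $w\in\mathcal L$. So for large $k$, Lemma 6 applies with $B=I$ and $\mathcal V=\mathcal W\setminus\mathcal L$. With Proposition 5(a), it shows that the set of $s$ with $\phi_w(s)<1$ for some $w\in\mathcal W\setminus\mathcal L$ has measure
$$\ll k^{-2}+\mu_k(\mathcal E)\ll k^{-2}+k^{O(1)}\big(2^{-\sqrt k}+2^{-\eta k}\big).$$
This is summable, so almost every $s$ lies in only finitely many of these sets.

*Matrices in $\mathcal L$.* Suppose two distinct elements of $\mathcal L$ have norms in $[T,2T]$. Their difference maps some vector of a fixed basis of $\Lambda$ to a nonzero $v\in\Lambda$ with $\|v\|\ll T$ and $\|\bar v\|\ll T^{-n}$. For large $T$ this contradicts (D). Since $\operatorname{End}\Lambda$ is discrete, it follows that
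$$\sum_{w\in\mathcal L}\|w\|^{-1}<\infty.$$

The top row of $w$ is bounded on $\mathcal L$. Hence $\sup_{s\in I}\|\theta-\gamma s\|\gg\|w\|$ for all but finitely many $w\in\mathcal L$, and for these
$$|\{s\in I:\|\theta-\gamma s\|<R\}|\ll\|w\|^{-1}.$$
The block $\theta-\gamma s$ of $w_k(s)$ does not depend on $k$. By Borel–Cantelli, for almost every $s$ only finitely many $w\in\mathcal L$ have $\inf_k\|w_k(s)\|<R$.

Finally, $P_w\not\equiv0$ for every $w\in\mathcal W$. Otherwise $\overline{w-\alpha}=0$, so $\alpha$ would be a real root of $p$ and $\Lambda$ would lie in $\mathcal S_\alpha$. By (5.1), for almost every $s$ we therefore have $\|w_k(s)\|\to\infty$ for each $w\in\mathcal W$. This disposes of the finitely many remaining matrices and proves (a).

(b) Take $s$ satisfying Proposition 5(b), and satisfying (a) for every real root of $p$. Fix $R,M\ge1$ and $\varepsilon>0$. We claim that for all large $k$,
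$$\sup_{B_k(s)}\phi_w\ge M\qquad\text{for all }w\in\mathcal W.\tag{5.3}$$

In proving the claim we let constants depend on $R$ and $M$. Suppose $w$ violates (5.3). Put $l=\lceil\sqrt k\rceil$ and $h=w_{k^*}(s)\in\operatorname{End}\Lambda_{k^*}(s)$. With $y$ as in (3.1) we have $w_k(\sigma)=h_l(y)$, so (5.2) gives
$$\|h\|\ll1,\qquad\|\overline{h-h_{00}}\|\ll b^{-l}.$$
Now $-p(h_{00})=p(h)-p(h_{00})$ equals $h-h_{00}$ times a bounded matrix. Comparing top rows gives $|p(h_{00})|\ll b^{-l}$. The roots of $p$ are simple, so $h_{00}$ is within $O(b^{-l})$ of a root $\lambda'$, which is real when $k$ is large. Thus
$$\Lambda_{k^*}(s)\in\mathcal S_{\lambda'}(R',R'b^{-l})$$
with $R'$ independent of $k$. Since $b^{-l}\le4^{-\sqrt{k^*}}$, this contradicts (a) for large $k$. The claim follows.

Apply Lemma 6 with $B=B_k(s)$ and $\mathcal V=\mathcal W$, and bound $\mu_{k,s}(\mathcal E)$ by Proposition 5(b). We get
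$$\limsup_k\mu_{k,s}(\mathcal S_\lambda(R,\varepsilon))\ll M^{-1/2}+M^{-1}+(RM^N)^N\varepsilon M^N,$$
with a constant independent of $R,M,\varepsilon$. Let $\varepsilon\to0$ and then $M\to\infty$. ∎

## 6. Rigidity

**Proposition 8.** *Let $\nu$ be a probability measure on $X$ that is invariant under $a$ and $U$. If $\nu(\mathcal S_\lambda)=0$ for all $\lambda$, then $\nu=\mu_X$.*

*Proof.* Given $\Delta\in X$, call a space of vectors or of matrices *rational* if it is spanned by elements of $\Delta$ or of $\operatorname{End}\Delta$, respectively. The Lie algebra $\mathfrak u$ of $U$ is spanned by the matrices $e_0e_j^{\mathsf T}$, $1\le j\le d$. Attach three spaces to $\Delta$:

* $V_1$, the smallest rational subspace containing $e_0$;
* $V_2$, the largest rational subspace of $\{v:v'=0\}$;
* $\mathfrak h$, the smallest rational Lie subalgebra of $\mathfrak{sl}_N(\mathbb R)$ containing $\mathfrak u$.

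We first show that $\mathfrak h=\mathfrak{sl}_N(\mathbb R)$ for $\nu$-almost every $\Delta$.

*Step 1: recurrence.* Each of the three spaces depends measurably and $a$-equivariantly on $\Delta$, where $a$ acts on matrices by conjugation. Let $\pi$ be the exterior product of a basis of the integral points of one of them. The covolume of the corresponding space for $a^k\Delta$ is the Euclidean norm of $a^k\pi$. By Poincaré recurrence, for almost every $\Delta$ this tends to infinity neither as $k\to+\infty$ nor as $k\to-\infty$. Since $a$ acts diagonalizably with positive eigenvalues, $a\pi=\pi$. Fix a $\Delta$ for which this holds for all three spaces, and which lies in no $\mathcal S_\lambda$.

For $0<j<N$, the eigenvalues of $a$ on $\bigwedge^j\mathbb R^N$ are $2^{-j}$ and $2^{N-j}$. Hence $V_1=\mathbb R^N$ and $V_2=0$. Every $\mathfrak u$-invariant subspace contains $e_0$ or lies in $\{v'=0\}$. So $\mathfrak h\cap\operatorname{End}\Delta$ acts irreducibly on the $\mathbb Q$-vector space $\mathbb Q\Delta$.

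Also, $a$ preserves $\mathfrak h$ and has determinant one on it. Thus $\mathfrak h=\mathfrak h_-\oplus\mathfrak h_0\oplus\mathfrak h_+$, with eigenvalues $b^{-1},1,b$, and
$$\dim\mathfrak h_-=\dim\mathfrak h_+\ge d.$$
In the block form of (5.1), $\mathfrak h_-$ is lower left, $\mathfrak h_0$ is block diagonal, and $\mathfrak h_+$ is upper right.

*Step 2: irreducibility over $\mathbb R$.* Let $w\in\operatorname{End}\Delta$ commute with $\mathfrak h$, and put $\lambda=w_{00}$. Commuting with $e_0e_j^{\mathsf T}$ forces row $j$ of $w$ to be $\lambda e_j^{\mathsf T}$, for $1\le j\le d$. Commuting with a nonzero element $ze_0^{\mathsf T}$ of $\mathfrak h_-$ does the same for row $0$. So $\overline{w-\lambda}=0$, and $\lambda$ is an algebraic integer, being an eigenvalue of $w$.

By Schur's lemma $\mathbb Q[w]$ is a field, so $w$ and $\lambda$ have the same minimal polynomial. As $\Delta$ lies in no singular set, $\lambda$ is rational and $w=\lambda$. The commutant of our irreducible action on $\mathbb Q\Delta$ is therefore $\mathbb Q$. By the Jacobson density theorem, $\mathfrak h$ generates the full associative matrix algebra. In particular it acts irreducibly on $\mathbb R^N$.

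*Step 3: $\mathfrak h$ is everything.* The subspace $\mathbb Re_0+\mathfrak h_-e_0$ is $\mathfrak h$-invariant: $\mathfrak h_+$ and $\mathfrak h_-$ map all of $\mathbb R^N$ into it, while $\mathfrak h_0$ preserves $\mathbb Re_0$ and normalizes $\mathfrak h_-$. So it equals $\mathbb R^N$, and $\dim\mathfrak h_-=\dim\mathfrak h_+=n$. The two full off-diagonal blocks generate $\mathfrak{sl}_N(\mathbb R)$, so $\mathfrak h=\mathfrak{sl}_N(\mathbb R)$.

*Step 4: Ratner's theorem.* Almost every $U$-ergodic component of $\nu$ is now the invariant probability measure on an orbit $H\Delta$, where $H\supset U$ is closed and $\Delta$ has $\mathfrak h=\mathfrak{sl}_N(\mathbb R)$. The stabilizer of $\Delta$ in $H$ is a lattice in $H$ and lies in $\operatorname{End}\Delta$. Its Zariski closure therefore has a rational Lie algebra, which contains $\mathfrak u$ by Borel density. So the stabilizer is Zariski dense in $G$. It normalizes $\operatorname{Lie}H$, which is thus a nonzero ideal of $\mathfrak{sl}_N(\mathbb R)$. Hence $H=G$. ∎

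## 7. Proof of Theorem 2

Almost every $s\in I$ satisfies Lemma 3, Proposition 5(b), and Proposition 7(b) for all of the countably many $\lambda$. Fix such an $s$, and let $\nu$ be a weak-∗ limit point of $\frac1K\sum_{k\le K}\delta_{\Lambda_k(s)}$. Then $\nu$ is $a$-invariant. By Lemma 3, it is also a limit point of $\frac1K\sum_{k\le K}\mu_{k,s}$. This has three consequences.

1. The measure $\mu_{k,s}$ is the law of $u(y)\Lambda_k(s)$ for $y$ uniform in a cube of side $b^{\lceil\sqrt k\rceil}\to\infty$. So $\nu$ is $U$-invariant.
2. By Proposition 5(b), the compact set $X\setminus\mathcal T(1,\varepsilon)$ has $\nu$-measure at least $1-O(\varepsilon)$. So $\nu$ is a probability measure.
3. The sets $\mathcal S_\lambda(R,\varepsilon)$ are open, so Proposition 7(b) gives $\nu(\mathcal S_\lambda(R,\varepsilon))\to0$ as $\varepsilon\to0$. Since $\mathcal S_\lambda\subset\bigcup_{R\in\mathbb N}\bigcap_{\varepsilon>0}\mathcal S_\lambda(R,\varepsilon)$, we get $\nu(\mathcal S_\lambda)=0$.

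By Proposition 8, $\nu=\mu_X$. This proves Theorem 2, and with it Theorem 1. ∎
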